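\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ta}{\widetilde a}
\newcommand{\Eb}{\overline E}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\title[Sharp stabilization of degenerate thermoelasticity]
{Sharp stabilization of degenerate thermoelasticity with measurable conductivities}
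\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40; Secondary 35K65, 74F05, 93B07.}
\keywords{Degenerate thermoelasticity, measurable coefficients, Hardy inequality, persistent excitation, observability}

\begin{document}
\begin{abstract}
We consider a thermoelastic rod whose conductivity is an arbitrary measurable function $0\le a(x,t)\le M$. If the spectral gap of the frozen heat operator is at least $\ell$ during a proportion $\rho$ of the time, the energy decays at the rate $c\rho^5/(M+\ell^{-1})$, where $c$ depends only on the coupling. The powers of $\rho$, $\ell$ and $M$ are optimal. For $a$ comparable to $b(t)\ta(x)$, uniform exponential stability holds if and only if $\ta$ has a spectral gap and $b$ is persistently exciting. In particular, for a fixed profile degenerating at $x=0$, the exact condition is $\sup_x x\int_x^1\dd y/\ta<\infty$, and every solution still tends to zero when it fails. The proofs rest on an observability inequality from measurable sets of times in which the conductivity does not appear.
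\end{abstract}
\maketitle

\section{Introduction}

Heat conduction damps the vibrations of a thermoelastic rod. For a positive conductivity, convergence to equilibrium goes back to Dafermos \cite{Daf}, and exponential decay is proved in \cite{Hansen,Kim}; see \cite{GR} for variable coefficients. Damping that acts only part of the time has been studied by Haraux, Martinez and Vancostenoble \cite{HMV} for second-order equations damped on a sequence of intervals. Hante, Sigalotti and Tucsnak \cite{HST} treat a bounded damping operator multiplied by a measurable signal. Thermal damping is unbounded and reaches the elastic variables only through the coupling, so it falls outside these two settings.

We study the system
\begin{equation}\label{sys}
\begin{cases}
u_{tt}-u_{xx}+\kappa\theta_x=0,&0<x<1,\\
\theta_t-(a(x,t)\theta_x)_x+\kappa u_{xt}=0,&0<x<1,\\
u(0,t)=u(1,t)=0,
\end{cases}
\end{equation}
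with $\kappa>0$ and energy $E=\frac12\int_0^1(u_t^2+u_x^2+\theta^2)\dd x$. The temperature satisfies Dirichlet conditions in the Friedrichs sense. When $a$ degenerates only at $x=0$, this means $\theta(1,t)=0$, together with $\theta(0,t)=0$ if $1/a$ is integrable and zero flux at $x=0$ otherwise.

The closest results are the following. Ammari, Hassine and Robbiano \cite{AHR} prove exponential stability for $a=a(x)$ and small $\kappa$. Their assumptions include the integrability of $W(x)=\int_x^1\dd y/a$. Liao \cite[Theorem~2.7]{Liao} allows every $\kappa>0$ and time-dependent $a$ under three hypotheses: two-sided comparison with a profile $\ta(x)$, space--time regularity of $a/\ta$, and a bound $\ta\ge cx^2$. For $a=x^\alpha$, Liao also shows that uniform decay holds exactly when $\alpha\le2$. Remark~6.5 of that paper lists cases left untreated. Among them are a necessary and sufficient criterion for general profiles, discontinuous switching, exponents $\alpha(t)$, and strong stability for $\alpha>2$.

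Two difficulties arise once the three hypotheses are removed. First, the multiplier $xu_x$ needs $x\theta_x\in L^2$, which the dissipation no longer controls. We therefore treat the flux $q=a\theta_x$ as an independent unknown and recover the mechanical energy from the $L^2$ norms of $\theta$ and $q$ alone. This use of negative norms of derivatives is in the spirit of the space--time approach to hypocoercivity in \cite{AAMN}. Second, $\theta$ is controlled only on a measurable set of times, and a rough conductivity can move energy between frequencies. We select times near which this set is sufficiently dense at all scales at once.

We obtain the following results.
\begin{enumerate}
\item An explicit decay estimate holds for every bounded measurable $a\ge0$ (Theorem~\ref{thm:decay}), and its exponents are optimal (Theorem~\ref{thm:opt}). The exponent $5$ agrees with Seidman's short-time exponent for a three-dimensional system with one observed component \cite{Seidman}.
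\item For $a$ comparable to $b(t)\ta(x)$, we characterize uniform exponential stability (Theorem~\ref{thm:iff}).
\item In the comparison class of \cite{Liao}, with no regularity assumed, the exact condition is that $W$ belongs to weak $L^1$. Strong stability holds without this condition (Theorem~\ref{thm:dich}).
\end{enumerate}
In (ii) and (iii) the rod is exponentially stable exactly when the uncoupled heat equation is. Example~\ref{ex:ray} shows that this equivalence is false for general $a(x,t)$.

The statements are in Section~\ref{sec:main}, and solutions are constructed in Section~\ref{sec:tools}. Section~\ref{sec:decay} contains the observability inequality and the decay estimate. Necessity, optimality and strong stability are proved in Section~\ref{sec:sharp}. Examples follow in Section~\ref{sec:ex}.

\section{Assumptions, solutions and main results}\label{sec:main}

\subsection{The coefficient}
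All functions are real, and $\|\cdot\|$ and $\pair\cdot\cdot$ refer to $L^2(0,1)$. The first hypothesis is in force throughout.

\begin{hypothesis}\label{H1}
The function $a$ is measurable on $(0,1)\times(0,\infty)$, and $0\le a\le M$.
\end{hypothesis}

For a bounded measurable $p\ge0$ on $(0,1)$, define the spectral gap $\Lambda[p]$, and the gap $\lambda(t)$ of the frozen coefficient, by
\[
\Lambda[p]=\inf\Bigl\{\int_0^1p\varphi_x^2\dd x:\ \varphi\in H_0^1(0,1),\ \|\varphi\|=1\Bigr\},
\qquad \lambda(t)=\Lambda[a(\cdot,t)].
\]
The infimum may be taken over a countable set, so $\lambda$ is measurable. Also $0\le\lambda\le\pi^2M$. A function $b\ge0$ is \emph{persistently exciting} if $\inf_{s\ge0}\int_s^{s+T}b>0$ for some $T>0$.

The second hypothesis is assumed only where stated. It follows from \cite[Hypothesis~2.2]{Liao}, with $\ta$ a multiple of $a(\cdot,0)$.

\begin{hypothesis}\label{H2}
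There are $m>0$ and a bounded measurable $\ta\ge0$ such that
\[
m\ta(x)\le a(x,t)\le\ta(x),\qquad W(x):=\int_x^1\frac{\dd y}{\ta(y)}<\infty\quad\text{for }x>0.
\]
\end{hypothesis}

\subsection{Energy space and solutions}
Let $\HH=H_0^1\times L^2\times L^2$, with $\|U\|_\HH^2=\|u_x\|^2+\|v\|^2+\|\theta\|^2=2E$ for $U=(u,v,\theta)$. Put $\sigma=u_x-\kappa\theta$ and $\gamma=\sqrt{1+\kappa^2}$. System \eqref{sys} consists of Fourier's law $q=a\theta_x$ and the balance laws
\begin{equation}\label{bal}
u_t=v,\qquad v_t=\sigma_x,\qquad \theta_t=(q-\kappa v)_x,\qquad \sigma_t=(\gamma^2v-\kappa q)_x.
\end{equation}
The last law follows from the first and third.

\begin{definition}[Solutions]\label{def}
A \emph{weak solution starting at $s$} is a weakly continuous map $U:[s,\infty)\to\HH$, together with $g\in L^2((0,1)\times(s,\infty))$, such that:
\begin{enumerate}
\item \eqref{bal} holds in distributions with $q=\sqrt a\,g$;
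\item for each $T>s$, the pair $(\theta,g)$ lies in the closure in $L^2((0,1)\times(s,T))^2$ of the subspace $\{(\varphi,\sqrt a\,\varphi_x):\varphi\in L^2(s,T;H_0^1)\}$;
\item with $D=\|g\|^2$, one has $E(t)+\int_r^tD\le E(r)$ for $r=s$ and all $t\ge s$.
\end{enumerate}
It is \emph{dissipative} if (iii) holds for all $s\le r\le t$. It is \emph{admissible} if there are $\varepsilon_j\ge0$ tending to zero and dissipative solutions $U_j$ for $a+\varepsilon_j$ such that $U_j(s)=U(s)$ and $U_j(t)\rightharpoonup U(t)$ for every $t$.
\end{definition}

Thus every dissipative solution is admissible, and so is every vanishing-viscosity limit. We call \eqref{sys} \emph{uniformly exponentially stable} if there are $C,\omega>0$ such that $E(t)\le Ce^{-\omega(t-s)}E(s)$ for all $t\ge s\ge0$ and all admissible solutions starting at $s$. Taking an almost everywhere convergent subsequence in (ii) gives, for almost every $t$,
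\begin{equation}\label{basic}
\lambda(t)\|\theta(t)\|^2\le D(t),\qquad \|q(t)\|^2\le MD(t).
\end{equation}

\subsection{Main results}

\begin{theorem}[Global solutions]\label{thm:wp}
For every $s\ge0$, every element of $\HH$ is the initial value of an admissible solution. Under Hypothesis~\ref{H2}, the weak solution is unique, belongs to $C([s,\infty);\HH)$, and satisfies $E(t)+\int_r^tD=E(r)$ for $s\le r\le t$. It then defines a contraction evolution family $\mathcal U(t,s)$.
\end{theorem}

\begin{theorem}[Energy decay]\label{thm:decay}
There is $c>0$, depending only on $\kappa$, with the following property. Let $t>s\ge0$ and $\ell>0$, and put
\[
\rho=\frac{|\{\tau\in(s,t):\lambda(\tau)\ge\ell\}|}{t-s}.
\]
Then every admissible solution starting at $s$ satisfies
\begin{equation}\label{decay}
E(t)\le2\exp\Bigl(-\frac{c\,\rho^5}{M+\ell^{-1}}\,(t-s)\Bigr)E(s).
\end{equation}
In particular, \eqref{sys} is uniformly exponentially stable if $\lambda$ is persistently exciting.
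\end{theorem}

\begin{theorem}[Stability criterion]\label{thm:iff}
Suppose that $m\,b(t)\ta(x)\le a(x,t)\le b(t)\ta(x)$, where $m>0$ and $b,\ta\ge0$ are bounded and measurable. Then \eqref{sys} is uniformly exponentially stable if and only if $\Lambda[\ta]>0$ and $b$ is persistently exciting. Otherwise, for every $T>0$, the supremum of $E(s+T)/E(s)$ over $s\ge0$ and nonzero admissible solutions starting at $s$ equals $1$.
\end{theorem}

\begin{theorem}[Sharp threshold for a fixed profile]\label{thm:dich}
Assume Hypothesis~\ref{H2} and let $B=\sup_{0<x<1}xW(x)$.
\begin{enumerate}
\item If $B<\infty$, then $E(t)\le2\exp\bigl(-c(t-s)/(M+4B/m)\bigr)E(s)$ for every solution.
\item If $B=\infty$, then $\|\mathcal U(t,s)\|_{\mathcal L(\HH)}=1$ for all $t\ge s$.
\item In both cases, $E(t)\to0$ as $t\to\infty$ for every solution.
\end{enumerate}
\end{theorem}

Each of the conditions $\ta\ge cx^2$ and $W\in L^1$ implies $B<\infty$. Hence (i) contains the decay theorems of \cite{Liao} and \cite{AHR}. Part (iii) applies to $x^\alpha$ for every $\alpha>2$.

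\begin{theorem}[Optimality of the rate]\label{thm:opt}
There is $c'>0$, depending only on $\kappa$, such that in each case below some nonzero datum at $s=0$ gives $E(t)\ge E(0)/4$ for every weak solution, in the stated range of $t$.
\begin{enumerate}
\item Let $0<\ell\le1$, $0<\rho\le1/6$, $P=2/\gamma$ and $J=\bigcup_{k\ge0}[kP,(k+\rho)P]$. Take $a=\pi^{-2}\ell\,\mathbf 1_J(t)$, so that $\lambda=\ell\,\mathbf 1_J$. The range is $2\le t\le c'/(\ell\rho^5)$.
\item Take $a\equiv M$. The range is $0\le t\le c'M$.
\end{enumerate}
\end{theorem}

Therefore, with a fixed prefactor, \eqref{decay} has the optimal order $\ell\rho^5$ when $M=1$, and the optimal order $1/M$ for large constant conductivities.

\section{Analytic tools and global solutions}\label{sec:tools}

In the next two lemmas, $\ta$ and $W$ are as in Hypothesis~\ref{H2}.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
If $B<\infty$, then $\Lambda[\ta]\ge1/(4B)$. If $B=\infty$, then $\Lambda[\ta]=0$.
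\end{lemma}

\begin{proof}
The first assertion is Muckenhoupt's inequality \cite{Muck}: $\|\varphi\|^2\le4B\int_0^1\ta\varphi_x^2$ for absolutely continuous $\varphi$ with $\varphi(1)=0$. Suppose $B=\infty$, so that $W(0+)=\infty$. Given $0<\varepsilon<x<1$ and $\beta>0$, take $\varphi\in H^1_0$ equal to $1$ on $[\varepsilon,x]$, with derivative proportional to $1/(\ta+\beta)$ on each of the two remaining intervals. Then
\[
(x-\varepsilon)\Lambda[\ta]\le\Bigl(\int_0^\varepsilon\frac{\dd y}{\ta+\beta}\Bigr)^{-1}+\Bigl(\int_x^1\frac{\dd y}{\ta+\beta}\Bigr)^{-1}.
\]
Letting $\beta\to0$ and then $\varepsilon\to0$ gives $xW(x)\Lambda[\ta]\le1$ for all $x$.
\end{proof}

Let $V$ be the completion of $H_0^1$ for the norm $(\|z\|^2+\int\ta z_x^2)^{1/2}$. By Cauchy--Schwarz, its elements are locally absolutely continuous functions on $(0,1]$, and
\begin{equation}\label{point}
|z(x)|^2\le W(x)\int_0^1\ta z_x^2\dd y.
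\end{equation}

\begin{lemma}[Energy identity]\label{lem:energy}
Let $U:[s,T]\to\HH$ be weakly continuous and satisfy \eqref{bal}, with $\theta\in L^2(s,T;V)$ and $q/\sqrt{\ta}\in L^2((0,1)\times(s,T))$. Then $U\in C((s,T);\HH)$, and
\[
E(t)-E(r)=-\int_r^t\!\int_0^1q\theta_x\dd x\dd\tau,\qquad s<r\le t<T.
\]
\end{lemma}

\begin{proof}
Let the subscript $h$ denote mollification in time. The pair $(U_h,q_h)$ satisfies \eqref{bal}, and $v_h=\partial_tu_h$ takes values in $H_0^1$. We may test the second law with $v_h$. By density we may also test $\partial_t\theta_h+\kappa\partial_xv_h=\partial_xq_h$ with $\theta_h\in V$. The coupling terms cancel, leaving
\[
\frac{\dd}{\dd t}\,\frac12\|U_h\|_\HH^2=-\int_0^1q_h\,\partial_x\theta_h\dd x.
\]
The right-hand side converges in $L^1_{\rm loc}(s,T)$. The same identity for $U_h-U_{h'}$ shows that $\|U_h-U_{h'}\|_\HH^2\to0$ in $W^{1,1}_{\rm loc}(s,T)$. Hence $U_h$ converges locally uniformly in $\HH$, and both claims follow.
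\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1: weak solutions.}
Project the equations and the datum onto the span of $\sin k\pi x$, $1\le k\le j$. This gives a linear differential system with bounded measurable coefficients, whose solution satisfies $E_j'=-\int a(\partial_x\theta_j)^2$. Thus $U_j$ is bounded in $L^\infty(\HH)$, while $g_j=\sqrt a\,\partial_x\theta_j$ and the fluxes are bounded in $L^2$. By \eqref{bal}, each sine coefficient of $u_j,v_j,\theta_j$ is equicontinuous in time. Along a subsequence, therefore, $U_j(t)\rightharpoonup U(t)$ for all $t$, with $U$ weakly continuous, and $g_j\rightharpoonup g$. Property (i) of Definition~\ref{def} passes to the limit by linearity, (ii) because closed subspaces are weakly closed, and (iii) by lower semicontinuity.

\emph{Step 2: the comparison class.}
Under Hypothesis~\ref{H2}, property (ii) says that $\theta\in L^2(s,T;V)$ and $g=\sqrt a\,\theta_x$. Weak continuity and (iii) give strong continuity at $s$. Lemma~\ref{lem:energy} then gives continuity and the energy identity on $[s,\infty)$. The lemma also applies to linear combinations of solutions, which yields uniqueness, linearity and the evolution property.

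\emph{Step 3: admissible solutions.}
The coefficient $a+1/j$ satisfies Hypothesis~\ref{H2} with a constant profile, so it has a dissipative solution $U_j$ with the given datum. Its energy identity shows that $j^{-1}\partial_x\theta_j\to0$ in $L^2$. The limit passage of Step~1, again with $g_j=\sqrt a\,\partial_x\theta_j$, produces an admissible solution.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{Liao}, the energy solutions of that paper are the solutions above, because $H_0^1$ is dense in the thermal space used there. In the Dirichlet case, approximate $z$ by $\operatorname{sgn}(z)(|z|-\varepsilon)_+$. In the zero-flux case, first truncate $z$ to a bounded function. Then multiply by a cutoff that rises from $0$ to $1$ on $[\varepsilon',\varepsilon]$ as an affine function of $W$. The weighted Dirichlet integral of this cutoff is $1/(W(\varepsilon')-W(\varepsilon))$, which tends to zero with $\varepsilon'$.
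\end{remark}

Two more tools are needed for decay.

\begin{lemma}[Three-point estimate]\label{lem:three}
Let $p_0,p_1,p_2$ be absolutely continuous on an interval $Q$ with $|Q|\le1$, and suppose that $p_0'=p_1+f$ and $p_1'=p_2$. If $t_1<t_2<t_3$ lie in $Q$ and have gaps at least $h$, then
\[
\sup_Q(p_1^2+p_2^2)\le C\Bigl(h^{-4}\sum_{i=1}^3p_0(t_i)^2+h^{-3}\|f\|_{L^2(Q)}^2+\|p_2'\|_{L^1(Q)}^2\Bigr)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The mean $\mu_i$ of $p_1$ on $[t_i,t_{i+1}]$ satisfies
\[
|\mu_i|\le h^{-1}(|p_0(t_i)|+|p_0(t_{i+1})|)+h^{-1/2}\|f\|_{L^2(Q)}.
\]
The quotient $(\mu_2-\mu_1)/(t_3-t_1)$ is a second divided difference of a primitive of $p_1$, so it equals $p_2(\xi)/2$ for some $\xi\in Q$. Hence $\sup|p_2|\le h^{-1}(|\mu_1|+|\mu_2|)+\|p_2'\|_{L^1}$. Finally, $\sup|p_1|\le|\mu_1|+\sup|p_2|$.
\end{proof}

Write $d_k(f)$ for the distance in $L^2(0,1)$ from $f$ to the polynomials of degree less than $k$, with $d_0(f)=\|f\|$.

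\begin{lemma}[A basis for negative norms]\label{lem:basis}
There are an orthonormal basis $(\phi_n)\subset H_0^9(0,1)$ of $L^2(0,1)$ and numbers $\nu_n\ge1$ such that
\[
C^{-1}d_k(f)^2\le\sum_n\pair f{\nu_n^{-k}\phi_n^{(k)}}^2\le Cd_k(f)^2,\qquad f\in L^2(0,1),\quad 0\le k\le9.
\]
\end{lemma}

\begin{proof}
Let $\phi_n$ be the eigenfunctions of the form $\|\phi^{(9)}\|^2$ on $H_0^9$, with eigenvalues $\nu_n^{18}$. Poincar\'e's inequality gives $\nu_n\ge1$. For integers $0<k<9$, one has $[H_0^9,L^2]_{1-k/9}=H_0^k$ with equivalent norms \cite[Chapter~1, Theorem~11.6]{LM}. Thus $(\sum\nu_n^{2k}\pair\phi{\phi_n}^2)^{1/2}$ and $\|\phi^{(k)}\|$ are equivalent norms on $H_0^k$ for $0\le k\le9$. For the first norm, the functional $\phi\mapsto\pair f{\phi^{(k)}}$ has squared norm equal to the sum in the statement. For the second its norm is $d_k(f)$, since $\partial_x^k$ maps $H_0^k$ onto the orthogonal complement of the polynomials of degree less than $k$.
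\end{proof}

\section{Observability and energy decay}\label{sec:decay}

Constants $C$ in this section depend only on $\kappa$. Until the proof of Theorem~\ref{thm:decay}, we fix a weakly continuous $U:[0,1]\to\HH$ and a function $q\in L^2((0,1)^2)$ satisfying \eqref{bal}. Neither Fourier's law nor a thermal boundary condition is assumed. We also fix a measurable set $J\subset[0,1]$ with $|J|>0$, and put
\[
\Eb=\sup_{[0,1]}E,\qquad \OO=\int_J\|\theta\|^2\dd t+\int_0^1\|q\|^2\dd t.
\]

\subsection{The interior estimate}
For $0<L\le1$, define
\[
G_L(t)=\|\theta(t)\|_{L^2(0,L)}^2+\min_{\alpha\in\mathbb R}\|v(t)-\alpha\|_{L^2(0,L)}^2+\min_{p\text{ affine}}\|\sigma(t)-p\|_{L^2(0,L)}^2.
\]

\begin{proposition}\label{prop:int}
There is $\delta_0\in(0,1/2]$, depending only on $\kappa$, such that the following holds. Let $A\subset J$ have positive measure and lie in a subinterval of $[0,1]$ of length $L$. For each $0<\delta\le\delta_0$ there is $A'\subset A$ with $|A'|\ge|A|/4$ on which
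\begin{equation}\label{int}
G_L\le C\delta^{14}\,\Eb+C\delta^{-4}L^4|A|^{-5}\,\OO.
\end{equation}
\end{proposition}

\begin{proof}
The proof uses only the last three laws in \eqref{bal}, without boundary conditions, and $\Eb$ enters only as a bound for $\|v\|^2$. These laws are invariant under time translation and under simultaneous dilation of $x$ and $t$. Mapping a square of side $L$ onto the unit square divides squared spatial norms and $|A|$ by $L$, and space--time integrals by $L^2$. It therefore suffices to treat $L=1$. Put $r=|A|$.

\emph{Step 1: selection of times.}
Bisect $[0,1)$ repeatedly into half-open intervals carrying equal parts of $A$. Generation $j$ consists of $2^j$ blocks $Q$, each with $|A\cap Q|=r2^{-j}$. Call a block of generation $j$ \emph{long} if $|Q|>2^{1-j}$. A long block satisfies $|A\cap Q|<r|Q|/2$, and the maximal long blocks are disjoint. Hence the set $A_0$ of points of $A\cap[0,1)$ lying in no long block has $|A_0|\ge r/2$.

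\emph{Step 2: one frequency.}
Fix $n$ and let $\psi_k=\nu_n^{-k}\phi_n^{(k)}$. Define $y_0=\pair\theta{\psi_0}$, and for $1\le k\le9$ put
\[
y_k=\begin{cases}\pair v{\psi_k},&k\text{ odd},\\ \pair\sigma{\psi_k},&k\text{ even},\end{cases}
\qquad f_k=\pair q{\psi_k},\qquad F=\sum_{k=1}^9|f_k|.
\]
Since $\psi_k\in H_0^1$ for $k\le8$, we may test \eqref{bal} with these functions. In the time variable $\tau=\nu_nt$, this gives, for $1\le k\le8$,
\begin{equation}\label{chain}
\dot y_0=\kappa y_1-f_1,\qquad
\dot y_k=\begin{cases}-y_{k+1},&k\text{ odd},\\-\gamma^2y_{k+1}+\kappa f_{k+1},&k\text{ even}.\end{cases}
\end{equation}
Choose $j$ with $\delta/2<2^{-j}\nu_n\le\delta$, and let $Q$ be a block of generation $j$ that meets $A_0$. For the rest of this step, lengths and integrals are taken in $\tau$. Then
\[
|Q|\le2\delta\le1,\qquad r\delta/2<|A\cap Q|\le r\delta.
\]
Let $\tau_0\in A_0\cap Q$. For $3\le k\le8$, \eqref{chain} gives
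\[
\|y_k\|_{L^1(Q)}\le C\delta\bigl(|y_k(\tau_0)|+\|y_{k+1}\|_{L^1(Q)}+\|F\|_{L^1(Q)}\bigr).
\]
Combining these six inequalities with the equation for $\dot y_2$ and Cauchy--Schwarz,
\[
\|\dot y_2\|_{L^1(Q)}^2\le C\delta^2\sum_{k=3}^8y_k(\tau_0)^2+C\delta^{13}\int_Qy_9^2+C\int_QF^2.
\]
Split $A\cap Q$ into five consecutive parts of equal measure $h\ge r\delta/10$. In each of the first, third and fifth parts choose a point where $y_0^2\le h^{-1}\int_{A\cap Q}y_0^2$. These points have gaps at least $h$. Lemma~\ref{lem:three}, applied to $(y_0,\kappa y_1,-\kappa y_2)$, yields
\[
(y_1^2+y_2^2)(\tau_0)\le C\delta^2\sum_{k=3}^8y_k(\tau_0)^2+C\delta^{13}\int_Qy_9^2+\frac C{(r\delta)^5}\Bigl(\int_{A\cap Q}y_0^2+\int_QF^2\Bigr).
\]

\emph{Step 3: summation.}
Integrate this over $\tau_0\in A_0\cap Q$, a set of measure at most $r\delta$, and sum over $Q$. Every term is now a single time integral, so we may return to the variable $t$:
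\[
\int_{A_0}(y_1^2+y_2^2)\le C\delta^2\sum_{k=3}^8\int_{A_0}y_k^2+Cr\delta^{14}\int_0^1y_9^2+\frac C{(r\delta)^4}\Bigl(\int_Ay_0^2+\int_0^1F^2\Bigr).
\]
The set $A_0$ does not depend on $n$. Sum over $n$, using Lemma~\ref{lem:basis} and the fact that $d_k$ is nonincreasing in $k$. With $N=d_1(v)^2+d_2(\sigma)^2$, we get
\[
\int_{A_0}N\le C\delta^2\int_{A_0}N+Cr\delta^{14}\Eb+C(r\delta)^{-4}\OO.
\]
For $\delta_0$ small the first term on the right is absorbed. Since $G_1=N+\|\theta\|^2$, it follows that $\int_{A_0}G_1\le Cr\delta^{14}\Eb+C(r\delta)^{-4}\OO$. The subset of $A_0$ where $G_1>4r^{-1}\int_{A_0}G_1$ has measure at most $r/4$. Its complement in $A_0$ is the required set $A'$.
\end{proof}

\subsection{Recovery of the polynomial modes}
Proposition~\ref{prop:int} does not see a constant velocity or an affine stress. We recover them from the boundary condition on $u$, without losing a power of $|J|$.

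\begin{proposition}[Observability from a measurable set of times]\label{prop:obs}
One has
\begin{equation}\label{obs}
\inf_{[0,1]}E\le\frac14\,\Eb+C|J|^{-5}\,\OO.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta\le\delta_0$ be the reciprocal of an integer. It will be fixed at the end, and until then the constants $C$ do not depend on it.

\emph{Step 1: reduction to two moments.}
Some subinterval of $[0,1]$ of length $\delta$ contains a subset of $J$ of measure $r=\delta^6|J|$. Apply Proposition~\ref{prop:int} to this subset with $L=1$. Then discard the times where $\|\theta\|^2>8\OO/r$, which have measure at most $r/8$. We obtain $A_1\subset J$, of diameter at most $\delta$ and measure at least $r/8$, such that
\begin{equation}\label{A1}
G_1\le C\delta^2\Eb+C\delta^{-4}r^{-5}\OO,\qquad\|\theta\|^2\le8\OO/r\qquad\text{on }A_1.
\end{equation}
Fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$ and $\int x\zeta=\int x^2\zeta=0$. Set $p_1=\pair v\zeta$ and $p_2=-\pair\sigma{\zeta'}$. Up to errors bounded by $C\sqrt{G_1}$, these are the mean of $v$ and the slope of the best affine approximation of $\sigma$. Moreover $\int\sigma=-\kappa\int\theta$, because $u\in H_0^1$. Hence, at every time,
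\begin{equation}\label{twomom}
E\le C(G_1+p_1^2+p_2^2).
\end{equation}

\emph{Step 2: use of the endpoint.}
For $0<\varepsilon\le1$, let $\zeta_\varepsilon(x)=\varepsilon^{-1}\zeta(x/\varepsilon)$ and $\Phi(x)=\int_0^x(\zeta-\zeta_\varepsilon)$. Then $\Phi\in C_c^\infty(0,1)$, $\|\Phi\|\le C$ and $\|\Phi'\|\le C\varepsilon^{-1/2}$. Define
\[
p_0=\kappa^{-1}\pair\theta\Phi+\pair u{\zeta_\varepsilon}.
\]
By \eqref{bal},
\[
p_0'=p_1-\kappa^{-1}\pair q{\Phi'},\qquad p_1'=p_2,\qquad p_2'=\pair{\gamma^2v-\kappa q}{\zeta''}.
\]
Let $R_\varepsilon(t)$ be the squared distance in $L^2(0,\varepsilon)$ from $u_x(t)$ to the affine functions, attained at $p$. Since $u(0,t)=0$, we have $|u(x,t)-\int_0^xp|^2\le\varepsilon R_\varepsilon(t)$ on $(0,\varepsilon)$. The polynomial $\int_0^xp$ is orthogonal to $\zeta_\varepsilon$, so
\[
p_0^2\le C(\|\theta\|^2+\varepsilon R_\varepsilon).
\]
Suppose that $t_1<t_2<t_3$ lie in $A_1$ and have gaps at least $h$. Lemma~\ref{lem:three} on $[t_1,t_3]$, whose length is at most $\delta$, gives
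\begin{equation}\label{mom}
(p_1^2+p_2^2)(t_1)\le C\Bigl(\frac1{h^4r}+\frac1{h^3\varepsilon}\Bigr)\OO+\frac{C\varepsilon}{h^4}\max_iR_\varepsilon(t_i)+C\delta^2\Eb.
\end{equation}

\emph{Step 3: choice of the three times.}
We claim that the times can be chosen so that
\begin{equation}\label{claim}
(p_1^2+p_2^2)(t_1)\le Cr^{-5}\OO+C(r^{1/3}+\delta^2)\Eb.
\end{equation}
If $A_1$ contains three points with gaps at least $h=r^{2/3}$, take $\varepsilon=r^3$. Then \eqref{claim} follows from \eqref{mom} and $R_\varepsilon\le2\Eb$.

Otherwise $A_1$ is covered by two subintervals of $[0,1]$ of length $L=2r^{2/3}\le1$. One of them contains a part of $A_1$ of measure at least $r/16$. Apply Proposition~\ref{prop:int} to this part, with $r^{1/6}\le\delta_0$ in place of $\delta$. It gives $A_2\subset A_1$ with $|A_2|\ge r/64$ on which
\[
G_L\le Cr^{7/3}\Eb+Cr^{-3}\OO.
\]
Choose three points of $A_2$ with gaps at least $h=r/320$, and take $\varepsilon=r^2\le L$. Since $u_x=\sigma+\kappa\theta$, we have $R_\varepsilon\le CG_L$. As $\varepsilon h^{-4}\le Cr^{-2}$, inequality \eqref{mom} again gives \eqref{claim}.

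Finally, $r^{1/3}\le\delta^2$. Thus \eqref{A1}, \eqref{twomom} and \eqref{claim} yield
\[
E(t_1)\le C\delta^2\Eb+C\delta^{-34}|J|^{-5}\OO.
\]
Fixing $\delta$ with $C\delta^2\le1/4$ proves \eqref{obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Put $K=M+\ell^{-1}$. We may assume $\ell\le\pi^2M$, since otherwise $\rho=0$. Then $K\ge2/\pi$.

First let $U$ be dissipative. Write $E_k=E(s+k)$, and let $\rho_k$ be the measure of $J_k=\{\lambda\ge\ell\}\cap[s+k,s+k+1]$. If $\rho_k>0$, apply Proposition~\ref{prop:obs} on this interval with $J=J_k$. By \eqref{basic} and the energy inequality, $\OO\le K(E_k-E_{k+1})$. Since $E$ is nonincreasing,
\[
\tfrac34E_k\le(1+CK\rho_k^{-5})(E_k-E_{k+1}).
\]
Hence $E_{k+1}\le\exp(-c_1\rho_k^5/K)E_k$ for all $k$, with $c_1\in(0,1/4]$ depending only on $\kappa$. Note that $c_1/K<\log2$. With $n=\lfloor t-s\rfloor$, it follows that
\[
E(t)\le2\exp\Bigl(-\frac{c_1}K\sum_{k=0}^n\rho_k^5\Bigr)E(s).
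\]
If $t-s\ge1$, H\"older's inequality gives
\[
\sum_{k=0}^n\rho_k^5\ge\frac{\rho^5(t-s)^5}{(n+1)^4}\ge\frac{\rho^5(t-s)}{16}.
\]
This proves \eqref{decay} with $c=c_1/16$. If $t-s<1$, the right-hand side of \eqref{decay} is at least $E(s)$, and there is nothing to prove.

For an admissible solution, apply this to each $U_j$. The coefficient $a+\varepsilon_j$ is bounded by $M+\varepsilon_j$ and has gap at least $\lambda$. Weak lower semicontinuity of the norm gives \eqref{decay}.

Suppose now that $\int_s^{s+T}\lambda\ge\mu>0$ for all $s$, and take $\ell=\mu/(2T)$. Since $\lambda\le\pi^2M$, the set $\{\lambda\ge\ell\}$ has measure at least $\mu/(2\pi^2M)$ in each interval of length $T$. Thus $\rho\ge\mu/(4\pi^2MT)$ whenever $t-s\ge T$. Together with $E(t)\le E(s)$, this gives uniform exponential stability.
\end{proof}

\section{The sharp threshold and strong stability}\label{sec:sharp}

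\subsection{Lower bounds for the energy}

\begin{lemma}[Persistence]\label{lem:pers}
Let $Z=(\hat u,\hat v,\hat\theta)$ be a smooth solution of \eqref{bal} with $q=0$ on $[0,1]\times[s,t]$, with $\hat u=0$ at $x=0,1$. Suppose that $[s,t]$ is a finite union of intervals, on each of which either $a=0$, or $\hat\theta=0$ at $x=0,1$. Then every weak solution with $U(s)=Z(s)$ satisfies
\[
\|U(t)\|_\HH\ge\|U(s)\|_\HH-\Bigl(\frac12\int_s^t\!\int_0^1a\,\hat\theta_x^2\dd x\dd\tau\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\theta+\kappa u_x$, so that $\eta_t=q_x$ and $\gamma^2u_x=\sigma+\kappa\eta$. We have
\[
\pair UZ_\HH=-\pair u{\hat\sigma_x}+\pair v{\hat v}+\pair\eta{\hat\theta}.
\]
On each subinterval, either $\eta$ is constant in time or $\hat\theta$ is a test function in $H^1_0$. We may therefore differentiate, and we find
\[
\frac{\dd}{\dd\tau}\pair UZ_\HH=\pair{\gamma^2u_x-\sigma-\kappa\eta}{\hat v_x}-\pair q{\hat\theta_x}=-\pair g{\sqrt a\,\hat\theta_x}.
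\]
The norm $\|Z\|_\HH$ is constant, and $\int_s^tD\le\frac12\|Z\|_\HH^2$. Integration and Cauchy--Schwarz finish the proof.
\end{proof}

We first apply the lemma to the constant-stress states used in \cite[Section~5]{Liao}. For $\varphi\in C_c^\infty(0,1)$, take $\hat\theta=\varphi$, $\hat v=0$ and $\hat u_x=\kappa(\varphi-\int_0^1\varphi)$. This $Z$ is stationary, and $\|Z\|_\HH\ge\|\varphi\|$. Optimizing in $\varphi$ gives, for every $a$,
\begin{equation}\label{nec}
\sup_U\frac{\|U(t)\|_\HH}{\|U(s)\|_\HH}\ge1-\Bigl(\frac12\,\Lambda\Bigl[\int_s^ta(\cdot,\tau)\dd\tau\Bigr]\Bigr)^{1/2},
\end{equation}
where $U$ ranges over nonzero admissible solutions starting at $s$. Thus a uniformly positive time average of the gap is sufficient for uniform decay, while a uniformly positive gap of the time average is necessary.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Since $\lambda(t)\ge m\,b(t)\Lambda[\ta]$, sufficiency follows from Theorem~\ref{thm:decay}. Conversely, $\Lambda[\int_s^{s+T}a]\le\Lambda[\ta]\int_s^{s+T}b$. If either condition fails, the infimum of this quantity over $s$ is zero for every $T$. Now use \eqref{nec} and $E(s+T)\le E(s)$.
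\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(i) Fix a nonzero $f\in C_c^\infty(1/3,2/3)$. Let $w$ solve $w_{tt}=\gamma^2w_{xx}$ with Dirichlet conditions and data $(f,0)$. Then
\[
Z=\bigl(w+\kappa^2f,\ w_t,\ \kappa(f-w)_x\bigr)
\]
has stress $\gamma^2w_x$ and is a smooth $P$-periodic solution of \eqref{bal} with $q=0$. For $0\le t\le\rho P$ we have $\gamma t\le1/3$ and $w=\frac12(f(x+\gamma t)+f(x-\gamma t))$. Hence, for $t\in J$, the function $\hat\theta$ vanishes at both endpoints and $\|\hat\theta_x\|\le C\rho^2$. For $t\ge2\ge P$ we have $|J\cap[0,t]|\le2\rho t$, so
\[
\int_0^t\!\int_0^1a\hat\theta_x^2\le C\ell\rho^5t.
\]
Lemma~\ref{lem:pers} gives the claim.

(ii) Let $z=\sin\pi x\cos\pi t$, and take the datum $(\sin\pi x,0,0)$. By \eqref{bal},
\[
\frac{\dd}{\dd t}\bigl(\pair{u_x}{z_x}+\pair v{z_t}\bigr)=\kappa\pair\theta{z_{xt}}.
\]
By \eqref{basic}, $\int_0^\infty\|\theta\|^2\le E(0)/(\pi^2M)$. Since $\|z_x\|^2+\|z_t\|^2=\|U(0)\|_\HH^2$, we obtain $\|U(t)\|_\HH\ge(1-C\sqrt{t/M})\|U(0)\|_\HH$.
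\end{proof}

\subsection{Fixed profiles}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
By Lemma~\ref{lem:hardy}, part (i) is \eqref{decay} with $\ell=m/(4B)$ and $\rho=1$. Part (ii) follows from the same lemma and \eqref{nec}. For (iii), we begin with $a=\ta$. Let $S(t)$ be the corresponding contraction semigroup and $\mathcal A$ its generator.

\emph{Step 1: weak stability.}
Let $U$ be a trajectory and let $t_j\to\infty$. The fluxes of $U(t_j+\cdot)$ tend to zero in $L^2$, because $D$ is integrable. As in the proof of Theorem~\ref{thm:wp}, a subsequence converges weakly, at every time, to a weakly continuous solution $U^*$ of \eqref{bal} with $q=0$. By \eqref{point}, $|\theta(x,t)|^2\le W(x)D(t)$, and therefore $\theta^*=0$. The thermal law gives $u^*_{xt}=0$, so $v^*=0$. Then $u^*_{xx}=0$ and $U^*=0$. Hence $S(t)U_0\rightharpoonup0$ for every $U_0\in\HH$.

\emph{Step 2: strong stability.}
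For $U_0\in D(\mathcal A)$, the vectors $U_0-S(t)U_0=-\mathcal A\int_0^tS(\tau)U_0\dd\tau$ lie in $\mathcal AD(\mathcal A^2)$ and converge weakly to $U_0$. This subspace is therefore dense. By contractivity it suffices to consider $U=Y_t$, where $Y(t)=S(t)Y_0$ and $Y_0\in D(\mathcal A^2)$.

For such a trajectory $U_t$ is bounded in $\HH$. Since $\sigma_x=v_t$, the stress is bounded in $H^1$, and Step~1 gives $\|\sigma(t)\|\to0$. Let $\vartheta$ be the temperature of $Y$. The thermal law for $Y$ reads
\[
\gamma^2\theta+\kappa\sigma=\theta+\kappa u_x=(\ta\vartheta_x)_x.
\]
Testing with $\theta(t)\in V$ gives, for almost every $t$,
\[
\gamma^2\|\theta\|^2+\kappa\pair\sigma\theta=-\int_0^1\ta\,\vartheta_x\theta_x\dd x.
\]
The right-hand side belongs to $L^1(0,\infty)$, by the energy identities for $U$ and $Y$. Thus $\liminf_{t\to\infty}\|\theta(t)\|=0$. Also $v=u_t$ is bounded in $H_0^1$, so $\|v(t)\|\to0$ by Step~1. Hence $\liminf E=0$, and $E(t)\to0$ by monotonicity.

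\emph{Step 3: time-dependent conductivities.}
Let $U$ be a solution for $a$. Fix $r\ge s$ and put $\widetilde U(t)=S(t-r)U(r)$. Let $z$ be the temperature of $U-\widetilde U$. Lemma~\ref{lem:energy} gives
\[
\frac{\dd}{\dd t}\,\frac12\|U-\widetilde U\|_\HH^2=\int_0^1\bigl((\ta-a)\theta_xz_x-\ta z_x^2\bigr)\dd x\le\frac14\int_0^1\ta\theta_x^2\dd x\le\frac D{4m}.
\]
By Step~2, $\limsup_{t\to\infty}E(t)\le(4m)^{-1}\int_r^\infty D$. Letting $r\to\infty$ proves (iii).
\end{proof}

\section{Examples and scope of the results}\label{sec:ex}

\begin{example}[A variable exponent]
Let $a=x^{\alpha(t)}$, with $\alpha\ge0$ measurable. The system is uniformly exponentially stable if $\mathbf 1_{\{\alpha\le2\}}$ is persistently exciting, however large $\alpha$ is at other times. If $\alpha$ omits an interval $(2,2+\beta)$ with $\beta>0$, this condition is also necessary. The exponent may cross $1$, where the boundary condition at $x=0$ changes type.
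\end{example}

\begin{proof}[Verification]
Lemma~\ref{lem:hardy} gives $\lambda\ge1/4$ on $\{\alpha\le2\}$, so Theorem~\ref{thm:decay} applies. For the converse, a rescaled bump supported in $(0,\varepsilon)$ shows that
\[
\Lambda\Bigl[\int_s^{s+T}a\Bigr]\le C\varepsilon^{-2}\bigl|\{\alpha\le2\}\cap[s,s+T]\bigr|+CT\varepsilon^\beta.
\]
If the condition fails, the infimum of the right-hand side over $s$ and $\varepsilon$ is zero for every $T$. Now apply \eqref{nec}.
\end{proof}

\begin{example}[No quadratic lower bound]
Let $1/\ta=x^{-2}+h$, where $h\ge0$ is smooth on $(0,1]$ and integrable, and $x^2h$ is unbounded. Then $\inf\ta/x^2=0$ and $W\notin L^1$, so the decay theorems of \cite{Liao} and \cite{AHR} do not apply. However $B\le1+\|h\|_{L^1}$. Every measurable conductivity comparable to $\ta$ therefore gives uniform exponential decay.
\end{example}

\begin{example}[A stable heat equation with an undamped rod]\label{ex:ray}
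Let $a$ have period $P=2/\gamma$ in time, and on one period set
\[
a(x,t)=\begin{cases}\mathbf 1_{(1/2,1)}(x),&0<\gamma t<1/5,\\ \mathbf 1_{(0,1/2)}(x),&1/2<\gamma t<7/10,\\0,&\text{otherwise}.\end{cases}
\]
The time average of $a$ is a positive constant, and $\theta_t=(a\theta_x)_x$ is exponentially stable. Nevertheless \eqref{sys} has a solution of constant positive energy. The mechanism is that of the intermittently damped string in \cite[Section~2]{HST}.
\end{example}

\begin{proof}[Verification]
Consider first the heat equation. During each active window, one half of the rod evolves with a Dirichlet condition at its outer end and a Neumann condition at $x=1/2$, while the other half is frozen. Each period therefore multiplies $\|\theta\|$ by at most $e^{-\pi^2/(5\gamma)}$.

Now take a nonzero $f\in C_c^\infty(1/10,1/5)$. Let $w$ be the Dirichlet solution of $w_{tt}=\gamma^2w_{xx}$ that equals $f(x-\gamma t)$ for $0\le\gamma t\le4/5$. Then $Z=(w,w_t,-\kappa w_x)$ is a $P$-periodic solution of \eqref{bal} with $q=0$. During each active window it is supported inside the nonconducting half. By Lemma~\ref{lem:pers}, no weak solution with datum $Z(0)$ loses energy.
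\end{proof}

\begin{remark}[What is not proved]
For conductivities not comparable to a product, we have the sufficient condition of Theorem~\ref{thm:decay} and the necessary condition \eqref{nec}, but no exact criterion. Example~\ref{ex:ray} shows that neither this necessary condition nor stability of the heat equation is sufficient. Outside Hypothesis~\ref{H2} we do not prove uniqueness; the decay estimate holds for every admissible solution. When $B=\infty$, we give no rate of decay for special classes of data.
\end{remark}

\end{document}
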